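# A short proof of the scaling limit of random walks and their local times on electrical networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noda proved that discrete-time random walks and their local times converge when the underlying networks converge as measured resistance metric spaces, under non-explosion and metric-entropy conditions. We give a short direct proof, covering infinite and random networks. It uses no earlier limit theorem for processes on resistance spaces, no continuous-time walk and no theory of traces. The main tool is a supermartingale which shows that $\log(1+\ell(x,t))$ has sub-Gaussian increments in $x$, uniformly over all times, on every network. As a by-product, the entropy condition is weakened to Dudley's.

## 1. The theorem

### Setting

A *network* is a finite or countable set $V$ with conductances $c(x,y)=c(y,x)\ge0$ and $c(x,x)=0$, such that the graph $\{c>0\}$ is connected and $c(x)=\sum_y c(x,y)<\infty$. Its energy and effective resistance are
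$$\mathcal E(u)=\tfrac12\sum_{x,y}c(x,y)(u(x)-u(y))^2,\qquad R(x,A)^{-1}=\inf\{\mathcal E(u):u(x)=1,\ u|_A=0\}.$$
A metric $R$ on a set $F$ is a *resistance metric* if every finite $A\subset F$ carries a network, with energy $\mathcal E_A$, whose effective resistance is $R|_{A\times A}$. We use the two foundational facts that define the limit process.

**(K1)** [12, §2.3] There is a unique resistance form with effective resistance $R$. It is $\mathcal E(u)=\sup_A\mathcal E_A(u|_A)$, with domain $\mathcal F=\{u:\mathcal E(u)<\infty\}$. The quotient $\mathcal F/\mathbb R$ is a Hilbert space, on which $w\mapsto w(x)-w(y)$ has squared norm $R(x,y)$. For a network, this form is the energy above.

**(K2)** [13, Ch. 9], [9, Theorems 4.2.3 and 7.2.1] Let $(F,R)$ be boundedly compact and let $\mu$ be a Radon measure of full support. Suppose the form is *regular*, meaning that $\mathcal F\cap C_c(F)$ is uniformly dense in $C_c(F)$. Then there is an associated $\mu$-symmetric Hunt process $X$, defined from every starting point, with semigroup $(T_t)$. For $\varphi\in C_c(F)$ and $\lambda>0$, the resolvent $v=\int_0^\infty e^{-\lambda t}T_t\varphi\,dt$ is a bounded element of $\mathcal F\cap L^1(\mu)$, and
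$$\mathcal E(v,w)=\int(\varphi-\lambda v)\,w\,d\mu\qquad(w\in\mathcal F\cap C_c(F)).\tag{1}$$

**Spaces.** Let $\mathbb G$ be the space of rooted boundedly compact metric spaces with a Radon measure, written $G=(F,R,\rho,\mu)$. Let $F^{(r)}$ be the closure of the open ball $B(\rho,r)$. For compact $K$, let $N_k(K)$ be the least number of closed balls of radius $2^{-k}$, centred in $K$, that cover $K$. Put
$$H_m(K)=\sum_{k\ge m}2^{-k/2}\sqrt{k+\log N_k(K)},\qquad S^\alpha_m(K)=\sum_{k\ge m}N_k(K)^2\exp(-2^{\alpha k}).$$
We write $G\in\mathbb F$ if $\mu$ has full support, $R$ is a resistance metric, and $R(\rho,B(\rho,r)^c)\to\infty$ as $r\to\infty$. We write $G\in\check{\mathbb F}$ if, in addition, for each $r$ there is $\alpha\in(0,\frac12)$ with $S_1^\alpha(F^{(r)})<\infty$.

**Topologies** [15, §2]. We have $G_n=(V_n,R_n,\rho_n,\mu_n)\to G$ in $\mathbb G$ if all the spaces embed isometrically in one boundedly compact space $(M,d)$, with common root $\rho$, so that $\mu_n\to\mu$ vaguely and $V_n\to F$ in the Fell topology. The latter means that each $x\in F$ is a limit of points $x_n\in V_n$, and all subsequential limits of points $x_n\in V_n$ lie in $F$.

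An element of $\mathbb M_L$ is a space together with the law of a pair: a càdlàg path and a continuous function of space and time. Convergence in $\mathbb M_L$ requires in addition that, in such an embedding, these laws converge weakly on $D(\mathbb R_+,M)\times\widehat C$. Here $D$ has the $J_1$ topology. Convergence $L_n\to L$ in $\widehat C$ amounts to Fell convergence of the domains together with
$$L_n(x_n,t_n)\to L(x,t)\quad\text{whenever }V_n\ni x_n\to x,\ t_n\to t.$$
The spaces $\mathbb G$, $\widehat C$ and $\mathbb M_L$ are Polish.

**Walks.** For $h>0$, an *$h$-network* is a rooted network with at least two vertices and finite resistance balls, equipped with the measure $\mu(\{x\})=hc(x)$. Its walk $Y$ jumps at times $h,2h,\dots$ with transition matrix $Q(x,y)=c(x,y)/c(x)$. Its local time is
$$\ell(x,t)=\frac1{\mu(\{x\})}\int_0^t1_{\{Y_s=x\}}\,ds.$$
Let $\mathcal Y(G)\in\mathbb M_L$ be the $h$-network $G$ together with the law of $(Y,\ell)$ started at $\rho$.

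### Statement

Say that an array $Z_n(m)\in[0,\infty]$, nonincreasing in $m$, *vanishes* if $\lim_m\limsup_n\mathbb P(Z_n(m)>\varepsilon)=0$ for every $\varepsilon>0$. For a deterministic array this means $\lim_m\limsup_nZ_n(m)=0$.

**Theorem.** *Let $h_n\to0$, and let $G_n$ be deterministic or random $h_n$-networks. Assume:*

* **(A)** *$G_n\to G=(F,R,\rho,\mu)$ in distribution in $\mathbb G$, and $\mu$ has full support almost surely.*
* **(B)** *The array $1/R_n(\rho_n,V_n\setminus V_n^{(m)})$ vanishes.*
* **(C)** *For each $r\in\mathbb N$, the array $H_m(V_n^{(r)})$ vanishes.*

*Then almost surely $G\in\mathbb F$, its form is regular, and $X$ started at $\rho$ has a jointly continuous occupation density $L$ with respect to $\mu$. Let $\mathcal X(G)$ be $G$ together with the law of $(X,L)$. Then*
$$\mathcal Y(G_n)\to\mathcal X(G)\quad\text{in distribution in }\mathbb M_L.$$
*Condition (C) is implied by the following condition, under which also $G\in\check{\mathbb F}$ almost surely:*

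* **(C′)** *For each $r\in\mathbb N$ there is $\alpha\in(0,\frac12)$ such that $S^\alpha_m(V_n^{(r)})$ vanishes.*

Noda's Theorems 1.7 and 1.9 in [16] follow from the case (C′). In his notation, take conductances $a_nc_n$ and $h_n=1/(a_nb_n)$.

**Full support.** This hypothesis is not listed in [16], but it is used in the proof there and is part of the conclusion $G\in\check{\mathbb F}$. It does not follow from the other hypotheses. Take the path $\{0,\frac1n,\dots,1\}$ with conductances $n$, attach a leaf to $0$ with conductance $1$, and let $h_n=n^{-2}$. Then (B) and (C′) hold, but the leaf becomes an isolated point of mass zero. So requiring full support in (A) excludes only cases in which the printed statement is false.

### Earlier work and what is new

In continuous time, Croydon, Hambly and Kumagai [6] proved convergence of processes and local times under uniform volume doubling. Croydon [5] proved convergence of processes under (A) and (B), following the work [2] on trees. Noda [15] added local times under (C′). For a recent application of Noda's criteria, see [3].

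The only proof of the general discrete-time theorem that I know is Noda's [16]. It imports path convergence from the continuous-time theory, and local time estimates from Croydon [4]. Those estimates involve the diameter and total mass of a finite graph. To apply them, [16] develops extended Dirichlet spaces and traces of networks, and then controls how taking a trace changes the measure and the local times.

The present proof differs in three ways.

1. Lemma 1 involves no diameter, mass or time horizon, so nothing has to be localised. The whole argument for local times is Lemmas 1 and 2 and Steps 2 and 3 of §4. It needs only (C), which allows $\log N_k\le 2^{\alpha k}$ for any $\alpha<1$.
2. Path convergence is proved from the same identity (Lemma 3, Steps 1 and 4), rather than quoted.
3. The random case is deduced from the deterministic case, without repeating any estimate.

Besides (K1), (K2) and the description of the topologies, we quote only textbook results.

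Several ideas are borrowed. Lemma 1 is related to Gaussian bounds at inverse local times [10, Lemma 5.2] and for truncated local times [4, Theorem 1.1(b)]. Its supermartingale is of the classical Donsker–Varadhan type. The chaining is Dudley's [7], and Lemma 3(b) is a discrete form of [5, Lemma 4.2]. Averaging over balls is used in [6], and Green functions identify the limit in [2, 5].

## 2. Estimates on one network

On any resistance metric space, put
$$g_y(x,z)=\tfrac12\bigl(R(x,y)+R(y,z)-R(x,z)\bigr).$$
This is symmetric in $x$ and $z$, and $g_y(x,y)=0$. The triangle inequality gives
$$\bigl(R(x,y)-R(x,z)\bigr)_+\le g_y(x,z)\le R(x,y).\tag{2}$$
The proof rests on the classical identity
$$\mathcal E(g_y(x,\cdot),w)=w(x)-w(y)\qquad(w\in\mathcal F).\tag{3}$$
To see it, let $u_x\in\mathcal F$ represent the functional on the right, normalised by $u_x(y)=0$. Then $R(x,z)=\mathcal E(u_x-u_z)=R(x,y)+R(z,y)-2u_x(z)$, so $u_x=g_y(x,\cdot)$.

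Now fix an $h$-network. Put $q_x=1_{\{x\}}/c(x)$, so that $\ell(x,kh)=\sum_{j<k}q_x(Y_{jh})$. Taking $w=1_{\{z\}}$ in (3) shows that $g=g_y(x,\cdot)$ satisfies
$$g-Qg=q_x-q_y.\tag{4}$$
Hence
$$g_y(x,Y_t)+\ell(x,t)-\ell(y,t),\qquad t\in h\mathbb N_0,\quad\text{is a martingale.}\tag{5}$$

**Lemma 1.** *For $x\ne y$, $s>0$ and any starting point,*
$$\mathbb P\Bigl(\sup_{t\ge0}\ \log\frac{1+\ell(x,t)}{1+\ell(y,t)}>s\Bigr)\le\exp\Bigl(s-\frac{s^2}{R(x,y)}\Bigr).$$

*Proof.* Let $\theta=(e^s-1)/R(x,y)$ and $f=1+\theta g_y(x,\cdot)$. Then $1=f(y)\le f\le f(x)=e^s$. By (4),
$$Qf=f\cdot(1+\theta q_y-\theta e^{-s}q_x)\le f\exp(\theta q_y-\theta e^{-s}q_x).$$
So
$$W_t=f(Y_t)\exp\bigl(\theta e^{-s}\ell(x,t)-\theta\ell(y,t)\bigr),\qquad t\in h\mathbb N_0,$$
is a positive supermartingale with $W_0\le e^s$.

Suppose $1+\ell(x,t)>e^s(1+\ell(y,t))$ for some $t$. Local times are linear between jumps, so we may take $t\in h\mathbb N_0$. Then
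$$\log W_t\ge\theta(1-e^{-s})=\frac{4\sinh^2(s/2)}{R(x,y)}\ge\frac{s^2}{R(x,y)}.$$
The maximal inequality for positive supermartingales finishes the proof. ∎

Define the random pseudometric
$$\Delta(x,y)=\sup_{t\ge0}\bigl|\log(1+\ell(x,t))-\log(1+\ell(y,t))\bigr|.$$

**Lemma 2.** *Let $K\subset V$ be finite and $m\ge2$. With probability at least $1-e^{-m}$, we have $\Delta(x,y)\le7H_m(K)$ for all $x,y\in K$ with $R(x,y)\le2^{-m}$.*

*Proof.* Write $N_k=N_k(K)$. Let $\pi_k$ send each point of $K$ to a nearest centre in a minimal $2^{-k}$-covering. Since $K$ is finite, $\pi_k$ is the identity for large $k$.

The *links of level $m$* are the pairs $(\pi_mx,\pi_my)$ with $R(x,y)\le2^{-m}$. The *links of level $k>m$* are the pairs $(\pi_{k-1}x,\pi_kx)$. Level $k$ has at most $N_k^2$ links, each of length at most $3\cdot2^{-k}\le1$.

Put $u_k=2\sqrt{k+\log N_k}\ge2$ and $s_k=u_k\sqrt{3\cdot2^{-k}}$. By Lemma 1, the probability that some link of level $k$ has $\Delta>s_k$ is at most
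$$2N_k^2e^{u_k-u_k^2}\le2N_k^2e^{-u_k^2/2}=2e^{-2k}.$$
These bounds sum over $k\ge m$ to at most $e^{-m}$. Outside these events, the triangle inequality gives $\Delta(x,y)\le2\sum_{k\ge m}s_k\le7H_m(K)$. ∎

**Lemma 3.** *Let $y\in V$, $t\in h\mathbb N_0$ and $\delta>0$, and put $\kappa=\delta+t/\mu(B(y,\delta))$.*

* *(a) $\mathbb E_z\ell(y,t)\le\kappa$ and $\mathbb E_z[\ell(y,t)^2]\le2\kappa^2$ for all $z\in V$.*
* *(b) If $K\ni y$ is finite, then $\mathbb P_y(Y\text{ leaves }K\text{ by time }t)\le\kappa/R(y,K^c)$.*
* *(c) If $A\subset V\setminus B(y,2\varepsilon)$ has diameter at most $\varepsilon$, then $\mathbb P_y(Y_t\in A)\le\kappa/\varepsilon$.*

*Proof.* By (5), for every $x$,
$$\mathbb E_y\ell(y,t)=\mathbb E_y\,g_y(x,Y_t)+\mathbb E_y\ell(x,t).\tag{6}$$

(a) Average (6) over $x\in B(y,\delta)$ with respect to $\mu$. By (2) and $\int\ell(x,t)\mu(dx)=t$, we get $\mathbb E_y\ell(y,t)\le\kappa$. The strong Markov property extends this to any starting point. For the second moment, apply the Markov property at time $jh$ in
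$$\ell(y,t)^2\le2\sum_{j\le i<t/h}q_y(Y_{jh})\,q_y(Y_{ih}).$$

(b) The expected number of visits to $y$ before time $t$ is at most $c(y)\kappa$. After each visit, the walk reaches $K^c$ before returning to $y$ with probability $1/(c(y)R(y,K^c))$. This is the escape probability formula [14, §2.2] for the finite network with $K^c$ glued to a point. Take a union bound.

(c) Use (6) with any $x\in A$. By (2), $g_y(x,\cdot)\ge\varepsilon1_A$. ∎

## 3. The limit space

In §§3–4 the networks are deterministic and converge in $\mathbb G$. We embed them in $(M,d)$ as above. For each $x\in F$, fix $x_n\in V_n$ with $x_n\to x$, choosing $\rho_n=\rho$.

**Lemma 4.** *The metric $R$ is a resistance metric. If $f_n:V_n\to\mathbb R$ and $f$ is a cluster point of the functions $x\mapsto f_n(x_n)$ in the product space $\mathbb R^F$, then $\mathcal E(f)\le\limsup_n\mathcal E_n(f_n)$.*

*Proof.* Let $A\subset F$ be finite. For large $n$ there is a network $c^n$ on $A$ with resistances $d(x_n,y_n)$, and $c^n(x,y)\le1/d(x_n,y_n)$. Pass to a subsequence along which $c^n$ converges and $f_n(x_n)\to f(x)$ on $A$. Let $\mathcal E_A$ be the energy of the limiting conductances.

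Identity (3) for $c^n$ passes to the limit:
$$\mathcal E_A(g_y(x,\cdot),w)=w(x)-w(y)\qquad(w:A\to\mathbb R).$$
Taking $w$ to be the indicator of a component shows that the limit network is connected. Its resistance between $x$ and $y$ is then $\mathcal E_A(g_y(x,\cdot))=R(x,y)$. Finally, (K1) on $V_n$ gives $\mathcal E_A(f|_A)\le\limsup_n\mathcal E_n(f_n)$. Take the supremum over $A$. ∎

**Lemma 5.** *Under (A) and (B), $G\in\mathbb F$ and its form is regular. For $v$ as in (K2), the bounded integrable function $f=\varphi-\lambda v$ satisfies*
$$\int f\,d\mu=0,\qquad v(z)-v(\rho)=\int g_\rho(x,z)f(x)\,\mu(dx).\tag{7}$$

*Proof.* Fix $j\ge1$. By (B), there is $r$ such that, for large $n$, some $f_n:V_n\to[0,1]$ has $f_n(\rho)=1$, vanishes off $B(\rho,r)$, and has energy at most $1/j$. Tychonoff's theorem provides a cluster point $\chi_j:F\to[0,1]$. It has bounded support, $\chi_j(\rho)=1$, and $\mathcal E(\chi_j)\le1/j$ by Lemma 4. Hence $G\in\mathbb F$. By (K1), each $\chi_j$ is continuous and $\chi_j\to1$ pointwise.

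The inequality
$$\mathcal E(uw)\le2\|u\|_\infty^2\mathcal E(w)+2\|w\|_\infty^2\mathcal E(u)$$
holds term by term on finite networks, and hence on $F$. So $\mathcal F\cap C_c(F)$ is an algebra. It contains $\chi_j$ and $\chi_j\,g_y(x,\cdot)$, so it vanishes nowhere and separates points. The Stone–Weierstrass theorem gives regularity.

Let $w\in\mathcal F$ be bounded. The functions $\chi_jw$ have bounded energy and converge pointwise to $w$, so they converge weakly to $w$ in $\mathcal F/\mathbb R$. With dominated convergence, this extends (1) to $w$. Take $w=1$ and $w=g_\rho(z,\cdot)$, and use (3). ∎

## 4. Proof for deterministic networks

We use the following form of Skorokhod's representation twice.

**Lemma 6.** *Let $(\xi_n)$ be tight in a Polish space. Let $Z^i_n(m)$, $i\in\mathbb N$, be vanishing arrays of Borel functions of $\xi_n$. Then every subsequence has a further subsequence that can be realised on $[0,1]$ so that, almost surely, $\xi_n$ converges and $\lim_m\lim_nZ^i_n(m)=0$ for every $i$.*

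*Proof.* The space $[0,\infty]^{\mathbb N^2}$ is compact. By the theorems of Prokhorov and Skorokhod, we may assume that $(\xi_n,Z_n)\to(\xi,Z)$ almost surely. The limit $Z^i(m)$ is nonincreasing in $m$. Moreover $\mathbb P(Z^i(m)>\varepsilon)\le\liminf_n\mathbb P(Z_n^i(m)>\varepsilon)$, which tends to $0$ as $m\to\infty$. ∎

Assume (A), (B) and (C). Let $Y^n$ be the walk on $G_n$ started at $\rho$.

**Step 1: the paths are tight.** For all $r,\delta>0$, the numbers $\beta_n=\min_{y\in V_n^{(r)}}\mu_n(B(y,\delta))$ satisfy
$$\liminf_n\beta_n>0.\tag{8}$$
Indeed, if minimisers converge to $y\in F$ along a subsequence, the lower limit along it is at least $\mu(B(y,\delta/2))>0$. Lemma 3(b) and (B) now give, for every $T$,
$$\lim_{r\to\infty}\limsup_n\mathbb P\bigl(Y^n\text{ leaves }B(\rho,r)\text{ by time }T\bigr)=0.\tag{9}$$

Let $\tau_n$ be uniformly bounded stopping times and let $s_n\downarrow0$. Cover the ball $B(\rho,r)$ of $M$ by finitely many sets of diameter at most $\varepsilon$, say $J$ of them. The number of jumps in $(\tau_n,\tau_n+s_n]$ is determined by $\tau_n$ and is at most $s_n/h_n+1$. By the strong Markov property and Lemma 3(c),
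$$\mathbb P\bigl(Y^n_{\tau_n},Y^n_{\tau_n+s_n}\in B(\rho,r),\ d(Y^n_{\tau_n},Y^n_{\tau_n+s_n})\ge2\varepsilon\bigr)\le\frac J\varepsilon\Bigl(\delta+\frac{s_n+h_n}{\beta_n}\Bigr).$$
Let $n\to\infty$, then $\delta\to0$, then $r\to\infty$. By (8) and (9), $d(Y^n_{\tau_n},Y^n_{\tau_n+s_n})\to0$ in probability. Together with (9), this is Aldous's criterion [1], [11, Ch. 23]. So $(Y^n)$ is tight in $D(\mathbb R_+,M)$.

**Step 2: a coupling.** Put
$$\omega_n(r,m)=\max\{\Delta_n(x,y):x,y\in V_n^{(r)},\ d(x,y)\le2^{-m}\}.$$
For each $r\in\mathbb N$ this array vanishes, by Lemma 2 and (C). Start from any subsequence. By Lemma 6 we may pass to a further one and assume that, almost surely,
$$Y^n\to Y,\qquad\omega_n(r,m)\to\omega(r,m),\qquad\lim_m\omega(r,m)=0.$$
The path $Y$ starts at $\rho$. It lies in $F$ at its continuity times, and hence at all times. It suffices to show that $\ell_n$ converges almost surely to a continuous occupation density of $Y$, and that $Y$ has the law of $X$.

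**Step 3: the local times converge.** This step is pathwise. For $x\in F$, put
$$\phi_{x,m}(z)=\bigl(2^{-m-1}-d(x,z)\bigr)_+,\qquad L_m(x,t)=\frac{\int_0^t\phi_{x,m}(Y_s)\,ds}{\int\phi_{x,m}\,d\mu}.$$
Since $\mu$ has full support, $L_m$ is well defined and continuous on $F\times\mathbb R_+$.

Take any $V_n\ni x_n\to x$ and $t_n\to t$, where $d(\rho,x)<r-1$. Then
$$\frac{\int\phi_{x,m}(z)\,\ell_n(z,t_n)\,\mu_n(dz)}{\int\phi_{x,m}\,d\mu_n}=\frac{\int_0^{t_n}\phi_{x,m}(Y^n_s)\,ds}{\int\phi_{x,m}\,d\mu_n}\longrightarrow L_m(x,t).$$
For large $n$, the left side is an average of $\ell_n(z,t_n)$ over points $z\in V_n^{(r)}$ within $2^{-m}$ of $x_n$. Therefore
$$\limsup_n\Bigl|\log\frac{1+\ell_n(x_n,t_n)}{1+L_m(x,t)}\Bigr|\le\omega(r,m).\tag{10}$$
Comparing two values of $m$ shows that $\log(1+L_m)$ is uniformly Cauchy on $(F\cap B(\rho,r-1))\times\mathbb R_+$. So $L_m$ converges locally uniformly to a continuous function $L$. Then (10) gives $\ell_n(x_n,t_n)\to L(x,t)$, that is, $\ell_n\to L$ in $\widehat C$.

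Extend $L(\cdot,t)$ continuously to $M$. For each $r$, we then have $\max_{V_n^{(r)}}|\ell_n(\cdot,t)-L(\cdot,t)|\to0$. So the discrete occupation formula passes to the limit:
$$\int_0^tf(Y_s)\,ds=\int f(x)L(x,t)\,\mu(dx).\tag{11}$$
This holds for $f\in C_c(M)$, and hence for all bounded Borel $f$.

**Step 4: $Y$ has the law of $X$.** For $x\in F$, put
$$U^x_t=g_\rho(x,Y_t)+L(x,t)-L(\rho,t).$$
This process is right-continuous. It is adapted to the natural filtration $(\mathcal G_t)$ of $Y$, because $L=\lim L_m$.

Consider the martingales (5) for the pairs $(x_n,\rho)$, evaluated at $h_n\lfloor t/h_n\rfloor$. They converge almost surely to $U^x_t$, unless $t$ is one of the countably many fixed discontinuities of $Y$. By Lemma 3(a) and (8), they are bounded in $L^2$ on bounded time intervals. So the martingale identity, tested against bounded continuous functions of finitely many earlier positions, passes to the limit at all other times. By right-continuity, $U^x$ is a $(\mathcal G_t)$-martingale.

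Since $U^x_0=0$ and the first two terms of $U^x_t$ are nonnegative, $\mathbb E|U^x_t|\le2\,\mathbb EL(\rho,t)$ for all $x$. By Fubini's theorem we may therefore integrate $U^x$ against $f(x)\mu(dx)$, where $f=\varphi-\lambda v$ is as in Lemma 5. By (7) and (11), the resulting martingale is
$$v(Y_t)-v(\rho)+\int_0^t(\varphi-\lambda v)(Y_s)\,ds.$$

The usual resolvent argument now applies (cf. [8, §4.4]). Let $\Phi$ be bounded and $\mathcal G_t$-measurable. Put $a(s)=\mathbb E[\Phi\,v(Y_{t+s})]$ and $b(s)=\mathbb E[\Phi\,\varphi(Y_{t+s})]$. Then $a$ is bounded and $a(s)=a(0)+\int_0^s(\lambda a-b)$. Hence
$$\int_0^\infty e^{-\lambda s}b(s)\,ds=a(0)=\int_0^\infty e^{-\lambda s}\,\mathbb E[\Phi\,T_s\varphi(Y_t)]\,ds$$
for every $\lambda>0$. Uniqueness of Laplace transforms and right-continuity give
$$\mathbb E[\varphi(Y_{t+s})\mid\mathcal G_t]=T_s\varphi(Y_t)\qquad(\varphi\in C_c(F)).$$
So $Y$ has the law of $X$ started at $\rho$.

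Any continuous occupation density of a path equals $\lim_mL_m$, which is a measurable function of the path. Thus $X$ has such a density almost surely, and $(Y,L)$ has the law that appears in $\mathcal X(G)$. This law does not depend on the subsequence, so $\mathcal Y(G_n)\to\mathcal X(G)$.

**Step 5: condition (C′).** If $S_m^\alpha(K)\le1$, then $N_k(K)^2\le\exp(2^{\alpha k})$ for all $k\ge m$. Hence
$$H_m(K)\le\sum_{k\ge m}2^{-k/2}\sqrt{k+2^{\alpha k}},$$
which tends to $0$ as $m\to\infty$. So (C′) implies (C), for random networks as well.

Now fix $r>0$ and an integer $r'>r$, and take the $\alpha$ given by (C′) for $r'$. A maximal subset of $F^{(r)}$ with mutual distances greater than $2^{-k}$ is a $2^{-k}$-covering. For large $n$, its approximating points lie in $V_n^{(r')}$ and still have mutual distances greater than $2^{-k}$. So for all large $k$,
$$N_k(F^{(r)})^2\le\liminf_nN_{k+1}(V_n^{(r')})^2\le\exp(2^{\alpha(k+1)}).$$
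Thus $S_1^{\alpha'}(F^{(r)})<\infty$ for any $\alpha'\in(\alpha,\frac12)$, and $G\in\check{\mathbb F}$. ∎

## 5. Proof for random networks

Apply Lemma 6 to $\xi_n=G_n$ and the arrays in (B) and (C), adding those in (C′) if it is assumed. Along a further subsequence of any given subsequence, the deterministic hypotheses then hold almost surely. By §§3–4, the assertions about $G$ hold almost surely, and $\mathcal Y(G_n)\to\mathcal X(G)$ almost surely. This proves the theorem once measurability is checked.

**Lemma 7.** *For fixed $h$, the map $G\mapsto\mathcal Y(G)$ is continuous on the set of $h$-networks.*

*Proof.* Let $G_n\to G$ be $h$-networks, embedded in $M$. The numbers $c_n(z)=\mu_n(\{z\})/h$ are uniformly bounded on bounded sets, and $R_n(z,z')\ge1/c_n(z)$ for $z'\ne z$. So a small ball around $x\in V$ eventually contains exactly one point $x_n$ of $V_n$. Vague convergence then gives $c_n(x_n)\to c(x)$.

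For $x\neq y$ we have $\mathcal E(1_{\{x\}}\pm1_{\{y\}})=c(x)+c(y)\mp2c(x,y)$. Lemma 4, applied with both signs along arbitrary subsequences, gives $c_n(x_n,y_n)\to c(x,y)$.

So the probability of every finite path converges. By Scheffé's lemma, for any $k$ the walks can be coupled so that their first $k$ steps correspond under $x\mapsto x_n$ with probability tending to one. On that event, $\ell_n(x_n,t)=\ell(x,t)\,c(x)/c_n(x_n)$ for $t\le kh$. Hence $(Y^n,\ell_n)\to(Y,\ell)$ in law. ∎

Thus $\mathcal Y(G_n)$ is a random element. The same proof shows that $|V^{(r)}|$ is lower semicontinuous, and that on each of its level sets the finite arrays $R(x,y)$, $c(x,y)$, $c(x)$ indexed by $V^{(r)}$ vary continuously, up to relabelling. So the quantities in (B), (C) and (C′) are Borel functions of the network.

The $h$-networks form an analytic subset of $\mathbb G$, being a Borel image of conductance arrays, and full support is a $G_\delta$ condition. The coupled copies therefore keep these properties almost surely.

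Finally, on $[0,1]$ the variable $\mathcal X(G)$ is measurable as an almost sure limit. By Lusin's theorem, almost all of $[0,1]$ is covered by countably many compact sets $K$ on which the conclusions hold and both $G$ and $\mathcal X(G)$ are continuous. Over each compact set $G(K)$, the map $\mathcal X$ has compact graph and so is continuous. These sets carry the law of $G$. So the almost sure assertions and the measurability of $\mathcal X(G)$ hold on any complete probability space, and the law of $\mathcal X(G)$ does not depend on the subsequence. ∎

## References

1. D. Aldous, Stopping times and tightness, *Ann. Probab.* 6 (1978).
2. S. Athreya, W. Löhr and A. Winter, Invariance principle for variable speed random walks on trees, *Ann. Probab.* 45 (2017).
3. M. Cabezas, D. A. Croydon and A. Fribergh, Scaling limits of random walks on critical percolation clusters, arXiv:2612.14042.
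4. D. A. Croydon, Moduli of continuity of local times of random walks on graphs in terms of the resistance metric, *Trans. London Math. Soc.* 2 (2015).
5. D. A. Croydon, Scaling limits of stochastic processes associated with resistance forms, *Ann. Inst. H. Poincaré Probab. Statist.* 54 (2018).
6. D. A. Croydon, B. M. Hambly and T. Kumagai, Time-changes of stochastic processes associated with resistance forms, *Electron. J. Probab.* 22 (2017).
7. R. M. Dudley, The sizes of compact subsets of Hilbert space and continuity of Gaussian processes, *J. Funct. Anal.* 1 (1967).
8. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
9. M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.
10. J. Kahn, J. H. Kim, L. Lovász and V. H. Vu, The cover time, the blanket time, and the Matthews bound, *Proc. 41st FOCS*, 2000.
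11. O. Kallenberg, *Foundations of Modern Probability*, 3rd ed., Springer, 2021.
12. J. Kigami, *Analysis on Fractals*, Cambridge University Press, 2001.
13. J. Kigami, Resistance forms, quasisymmetric maps and heat kernel estimates, *Mem. Amer. Math. Soc.* 216 (2012).
14. R. Lyons and Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.
15. R. Noda, Convergence of local times of stochastic processes associated with resistance forms, arXiv:2305.13224.
16. R. Noda, Scaling limits of discrete-time Markov chains and their local times on electrical networks, arXiv:2405.01871.
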